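\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\oP}{P}

\begin{document}

\title[Torsion cycles on $BPGL_n$ from divisors]{A construction by divisors of the distinguished subring of the Chow ring of $BPGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gu's theorem that the Chow ring and the cohomology of $BPGL_n$ contain $2r$ algebraically independent $p$-torsion classes, where $r$ is the $p$-adic valuation of $n$. The classes come from an explicit polynomial in divisors, attached to a Brauer class. The proof uses no motivic homotopy theory, Steenrod operations or spectral sequences, and it includes the prime $2$.
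\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The Chow ring of the classifying space of an algebraic group, introduced by Totaro \cite{Totaro}, is the ring of algebraic characteristic classes of its principal bundles. For the projective linear group this ring has torsion, and the first difficulty in studying the torsion is to produce cycles that represent it. In this paper we write down a family of such cycles in terms of divisors.

\subsection*{Notations}
\begin{itemize}
\item Varieties are irreducible. Varieties and algebraic groups are defined over $\C$, and $\zeta_N=e^{2\pi i/N}$.
\item $\CH^*(X)$: the Chow ring of a smooth variety or a classifying space. The class of a divisor $M$ is $[M]$.
\item $H^*(X)$: integral singular cohomology, with cycle class map $\cl$. We identify $H^*(BPGL_n)$ with $H^*(BPU_n)$.
\item $\Br(X)$: the Brauer group of Azumaya algebras over $X$.
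\item $\Delta:PGL_m\to PGL_n$, for $m\mid n$: the block diagonal homomorphism.
\end{itemize}

Vezzosi \cite{Vezzosi} studied $\CH^*(BPGL_3)$, and Vistoli \cite{Vistoli} constructed a $p$-torsion class in $\CH^{p+1}(BPGL_p)$ for each odd prime $p$. Gu \cite{GuTorsion} found $p$-torsion classes in $\CH^{p^{k+1}+1}(BPGL_n)$ when $p$ divides $n$ exactly once. In \cite[Theorem 1]{Gu} he treated all multiples of $p$, proving the following for $p$ odd.

\begin{theoremM}\label{thm:main}
Let $p$ be a prime. For all positive multiples $n$ of $p$ and all $k\geq0$ there are classes
\[\rho_{p,k}\in\CH^{p^{k+1}+1}(BPGL_n),\qquad y_{p,k}=\cl(\rho_{p,k})\in H^{2p^{k+1}+2}(BPU_n),\]
each of order exactly $p$, with the following properties.
\begin{enumerate}
\item If $p\mid m\mid n$, then $B\Delta^*(\rho_{p,k})=\rho_{p,k}$ and $B\Delta^*(y_{p,k})=y_{p,k}$.
\item If $r$ is the $p$-adic valuation of $n$, then the ring homomorphisms
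\begin{align*}
\Z[Y_0,\dots,Y_{2r-1}]/(pY_0,\dots,pY_{2r-1})&\to\CH^*(BPGL_n),& Y_k&\mapsto\rho_{p,k},\\
\Z[Y_0,\dots,Y_{2r-1}]/(pY_0,\dots,pY_{2r-1})&\to H^*(BPU_n),& Y_k&\mapsto y_{p,k}
\end{align*}
are injective.
\end{enumerate}
\end{theoremM}

The proof in \cite{Gu} obtains a class in motivic cohomology from the Beilinson--Lichtenbaum conjecture, applies Voevodsky's reduced powers to it, and passes to topology by complex realization. It then computes the restriction to an elementary abelian subgroup, using the normalizer of that subgroup, symplectic invariants, and a Serre spectral sequence involving an extraspecial group. The classes $y_{p,k}$ are studied further in \cite{GuInv} and \cite{Fan}.

We replace all of these steps by the following statement.

\begin{theoremM}\label{thm:Br}
Let $p$ be a prime, $k\geq 0$, and $q=p^{k+1}$. For smooth varieties $X$ there are homomorphisms
\[\rho_k:\Br(X)\to\CH^{q+1}(X)\]
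such that:
\begin{enumerate}
\item $p\rho_k=0$;
\item $\rho_k$ commutes with pull-back along smooth morphisms;
\item if $\alpha\in\Br(X)$ restricts over $\C(X)$ to the class of a symbol algebra $(f,g)_p$, where $\dv f=pA$ and $\dv g=pB$, then
\[\rho_k(\alpha)=[A]^q[B]-[A][B]^q.\]
\end{enumerate}
\end{theoremM}

\subsection{Outline of proofs}
Write $\alpha$ as a sum of symbols over $\C(X)$, and blow up $X$ until the zeros and poles of their entries lie on a simple normal crossing divisor $\bigcup D_j$. The double residues of the symbols give an antisymmetric integer matrix $(m_{jl})$ with $[D_j]\cdot\sum_l m_{jl}[D_l]=0$ for all $j$. The class $\rho_k(\alpha)$ is the push-forward to $X$ of the integer polynomial
\begin{equation}\label{eq:formula}
\sum_j t_j\cdot\frac{\bigl(\sum_l m_{jl}t_l\bigr)^q-\sum_l m_{jl}t_l^q}{p},
\qquad\text{evaluated at } t_l=[D_l].
\end{equation}
Theorem \ref{thm:Br} follows from the two stated properties of the matrix and one polynomial identity.

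For Theorem \ref{thm:main} we apply $\rho_k$ to the universal Azumaya algebra. On a subgroup $(\Z/p)^{2r}$ of $PGL_n$ this algebra is by construction a tensor product of $r$ symbol algebras and a matrix algebra, so Theorem \ref{thm:Br}(3) gives the restriction at once.

Two classical theorems are used: the Merkurjev--Suslin theorem and resolution of singularities. The former is the special case, for fields and in weight two, of the Beilinson--Lichtenbaum conjecture invoked in \cite{Gu}.

\subsection{Relation to earlier work}
The plan of detecting the classes on $(\Z/p)^{2r}$, and the polynomials that appear there, are Gu's \cite{Gu}; for $r=1$ see Vistoli \cite{Vistoli}. The algebraic independence of these polynomials belongs to the work of Carlisle and Kropholler on symplectic invariants, and our proof of it uses the Gram matrix from Benson's account \cite[\S8.3]{Benson}. The fraction in \eqref{eq:formula} is familiar from Witt vectors and $\delta$-rings \cite{Joyal}. Cancellation of double residues is used by Artin and Mumford \cite{AM}, and operations defined through normal crossing divisors on a resolution appear in the work of Vishik \cite{Vishik}. We know of no earlier occurrence of the formula \eqref{eq:formula}.

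\subsection{Organization of the paper}
Section \ref{sec:prelim} states the results that we quote. Theorem \ref{thm:Br} is proved in Section \ref{sec:cycles}, and Theorem \ref{thm:main} in Section \ref{sec:subgroup}. The appendix, which neither proof uses, checks that for odd $p$ our $y_{p,k}$ are, up to sign, the classes of the same name in \cite{Gu}. We neither need nor assert that the two constructions give the same lifts of these classes to the Chow ring.

\section{Preliminaries on Brauer groups and Chow rings}\label{sec:prelim}

\subsection{Symbols}
Let $F$ be a field containing $\C$. The group $K_2(F)$, written additively, is the quotient of $F^\times\otimes F^\times$ by the elements $f\otimes(1-f)$. The image of $f\otimes g$ is denoted by $\{f,g\}$. The symbol algebra $(f,g)_N$ is the central simple $F$-algebra of dimension $N^2$ with generators $u,v$ and relations $u^N=f$, $v^N=g$, $uv=\zeta_Nvu$.

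\begin{theorem}[Merkurjev--Suslin \cite{MS}; see {\cite[\S4.7 and Chapter 8]{GS}}]\label{thm:MS}
The rule $\{f,g\}\mapsto(f,g)_N$ defines a homomorphism $h_N:K_2(F)\to\Br(F)$. Its image is the $N$-torsion subgroup, and its kernel is $NK_2(F)$.
\end{theorem}

Recall that $\Br(F)$ is a torsion group, and that $(f,g)_{dN}^{\otimes d}$ is Brauer equivalent to $(f,g)_N$, so that
\begin{equation}\label{eq:scale}
h_{dN}(d\sigma)=h_N(\sigma).
\end{equation}
Let $\cO\supset\C$ be a discrete valuation ring with fraction field $F$, valuation $\nu$ and residue field $\kappa$. The tame symbol is the homomorphism
\[\partial:K_2(F)\to\kappa^\times,\qquad \partial\{f,g\}=(-1)^{\nu(f)\nu(g)}\,\overline{g^{\nu(f)}f^{-\nu(g)}}.\]
Modulo $N$th powers it computes the residue of $h_N(\sigma)$ \cite[\S7.5]{GS}, and the residue vanishes on $\Br(\cO)$ \cite[\S3.6]{CTS}. Thus
\begin{equation}\label{eq:unram}
\text{if $h_N(\sigma)$ comes from $\Br(\cO)$, then $\partial\sigma$ is an $N$th power.}
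\end{equation}

\subsection{Resolutions}
By a \emph{pair} $(Y,D)$ we mean a smooth variety $Y$ with a simple normal crossing divisor $D$. Hironaka's theorem \cite{Hironaka} says that for any variety $X$ and closed subset $Z\subsetneq X$ there are a pair $(Y,D)$ and a proper birational morphism $\pi:Y\to X$ with $\pi^{-1}(Z)\subset D$. If $X$ is smooth, then $\pi_*\pi^*$ is the identity on $\CH^*(X)$, by the projection formula. We also use that proper push-forward commutes with flat base change \cite[Proposition 1.7]{Fulton}.

\subsection{Chow rings of classifying spaces}\label{ssec:BG}
We follow \cite{Totaro}. Let $G$ be a linear algebraic group and $d\geq0$. There is an invariant open subset $U_G$ of a representation of $G$, with complement of codimension greater than $d$, which is a principal $G$-bundle over a smooth variety $X_G$. By definition $\CH^i(BG)=\CH^i(X_G)$ for $i\leq d$. A homomorphism $\varphi:H\to G$ gives smooth projections
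\begin{equation}\label{eq:span}
X_H\xleftarrow{\ s\ }(U_H\times U_G)/H\xrightarrow{\ t\ }X_G.
\end{equation}
In degrees at most $d$ the map $s^*$ is bijective, and $B\varphi^*=(s^*)^{-1}t^*$. For $\varphi=\mathrm{id}$ this is the identification between two choices of $U_G$. The map $\cl:\CH^*(BG)\to H^*(BG)$ is a ring homomorphism, natural in $G$, and it preserves Chern classes.

\section{Torsion cycles attached to Brauer classes}\label{sec:cycles}
In this section we prove Theorem \ref{thm:Br}. Fix $q=p^{k+1}$.

\subsection{An operation on divisors}
For $c=(c_1,\dots,c_s)\in\Z^s$, the polynomial
\[W_c(t_1,\dots,t_s)=\frac1p\Bigl(\bigl(\textstyle\sum_i c_it_i\bigr)^q-\sum_i c_it_i^q\Bigr)\]
has integer coefficients, by the multinomial formula and Fermat's little theorem. Let $M=\sum_l m_lD_l$ be a divisor on a smooth variety $Y$, where the $D_l$ are distinct prime divisors. We set
\[w(M)=W_m([D_1],[D_2],\dots)\in\CH^q(Y).\]
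This class depends on the divisor $M$, and not only on $[M]$.

\begin{lemma}\label{lem:w}
Let $z\in\CH^*(Y)$.
\begin{enumerate}
\item For any divisors $M_1,\dots,M_s$ we have
\[w\bigl(\textstyle\sum_i c_iM_i\bigr)=\sum_i c_iw(M_i)+W_c([M_1],\dots,[M_s]).\]
\item The map $M\mapsto z\,w(M)$ is additive on the group of divisors with $z[M]=0$.
\item If $z[E]=0$ for every component $E$ of $M-M'$, then $z\,w(M)=z\,w(M')$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove (1) in the polynomial ring over $\Z$ whose variables are the prime divisors. There $pw(M)=M^q-\psi(M)$, where $\psi(\sum m_lD_l)=\sum m_lD_l^q$. After multiplication by $p$, (1) just says that $\psi$ is additive. Part (2) follows from (1), since $W_c$ has no constant term. Part (3) holds because $W_c$ does not depend on $c_i$ once $t_i$ is set to zero.
\end{proof}

\subsection{The cycle on a pair}
Let $(Y,D)$ be a pair. Let $D_j$ be the components of $D$, with valuations $\nu_j$ and tame symbols $\partial_j$. For $N\geq1$, let $\Sigma_N(Y,D)$ be the group of elements $\sigma\in K_2(\C(Y))$ such that
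\begin{itemize}
\item $\sigma=\sum_i\{f_i,g_i\}$ for some units $f_i,g_i$ on $Y\setminus D$, and
\item every $\partial_j\sigma$ is an $N$th power in $\C(D_j)^\times$.
\end{itemize}
For such $\sigma$ put
\begin{equation}\label{eq:m}
m_{jl}=\frac1N\sum_i\bigl(\nu_j(f_i)\nu_l(g_i)-\nu_j(g_i)\nu_l(f_i)\bigr)\quad\text{if }D_j\cap D_l\neq\emptyset,
\end{equation}
and $m_{jl}=0$ otherwise. Clearly $m_{jl}=-m_{lj}$. Put $M_j=\sum_l m_{jl}D_l$.

\begin{lemma}\label{lem:m}
The $m_{jl}$ are integers, independent of the expression of $\sigma$ as a sum of symbols. The line bundle $\cO(M_j)$ is trivial on $D_j$. In particular $[D_j][M_j]=0$.
\end{lemma}
\begin{proof}
Write $\partial_j\sigma=u^N$. Up to sign, $\partial_j\sigma$ is the restriction to $D_j$ of the function $\prod_i g_i^{\nu_j(f_i)}f_i^{-\nu_j(g_i)}$. Taking divisors on $D_j$ and dividing by $N$, we get
\[\dv u=\sum_{l\neq j}m_{jl}\,(D_l\cap D_j).\]
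The divisors $D_l\cap D_j$ are reduced, and no two share a component. Hence the $m_{jl}$ are integers determined by $\partial_j\sigma$, and $M_j$ restricts to the principal divisor $\dv u$.
\end{proof}

\begin{definition}
For $\sigma\in\Sigma_N(Y,D)$, let
\[R_N(\sigma)=\sum_j[D_j]\,w(M_j)\in\CH^{q+1}(Y).\]
\end{definition}
This is the class \eqref{eq:formula}. It is clear from \eqref{eq:m} that $R_{dN}(d\sigma)=R_N(\sigma)$.

\begin{lemma}\label{lem:R}
Let $f,g$ be units on $Y\setminus D$.
\begin{enumerate}
\item $R_N$ is a homomorphism, and $pR_N=0$.
\item $R_N(N\{f,g\})=0$.
\item If $\dv f=pA$ and $\dv g=pB$, then $R_p(\{f,g\})=[A]^q[B]-[A][B]^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $M_j$ is additive in $\sigma$ and satisfies $[D_j][M_j]=0$. So $R_N$ is additive by Lemma \ref{lem:w}(2). By antisymmetry,
\begin{align*}
pR_N(\sigma)&=\sum_j[D_j][M_j]^q-\sum_{j,l}m_{jl}[D_j][D_l]^q\\
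&=\sum_j[D_j][M_j]^q+\sum_l[M_l][D_l]^q=0.
\end{align*}

In (2) put $A=\dv f$ and $B=\dv g$. In both (2) and (3) write $A=\sum a_jD_j$ and $B=\sum b_jD_j$. By \eqref{eq:m}, in both cases $M_j$ agrees with $a_j\dv g-b_j\dv f$ up to components disjoint from $D_j$. As $[\dv f]=[\dv g]=0$, parts (3) and (2) of Lemma \ref{lem:w} show that the class to be computed is
\[\sum_j[D_j]\bigl(a_jw(\dv g)-b_jw(\dv f)\bigr)=[A]\,w(\dv g)-[B]\,w(\dv f).\]
In (2) this vanishes, since $[A]=[B]=0$. In (3) we have $p[A]=p[B]=0$, and Lemma \ref{lem:w}(1) gives
\[w(pB)=pw(B)+(p^{q-1}-1)[B]^q.\]
Thus $[A]\,w(pB)=-[A][B]^q$, and likewise $[B]\,w(pA)=-[A]^q[B]$.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $(Y,D)$ and $(Y',E)$ be pairs, and let $\phi:Y'\to Y$ be a dominant morphism with $\phi^{-1}(D)\subset E$. If $\sigma\in\Sigma_N(Y,D)$ and $\phi^*\sigma\in\Sigma_N(Y',E)$, then
\[R_N(\phi^*\sigma)=\phi^*R_N(\sigma).\]
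\end{lemma}
\begin{proof}
Write $\phi^*D_j=\sum_a c_{aj}E_a$. If $c_{aj}\neq0$, then $\phi$ maps $E_a$ into $D_j$, on which $\cO(M_j)$ is trivial. Hence
\begin{equation}\label{eq:kill}
[E_a][\phi^*M_j]=0\quad\text{whenever }c_{aj}\neq0.
\end{equation}
Let $M'_a=\sum_b m'_{ab}E_b$ be the divisors attached to $\phi^*\sigma$. If $f$ is a unit on $Y\setminus D$, the order of $\phi^*f$ along $E_a$ is $\sum_jc_{aj}\nu_j(f)$. Suppose that $E_a$ meets $E_b$. Then $D_j$ meets $D_l$ whenever $c_{aj}c_{bl}\neq0$, and so \eqref{eq:m} gives $m'_{ab}=\sum_{j,l}c_{aj}m_{jl}c_{bl}$. Therefore $M'_a$ agrees with $\sum_jc_{aj}\phi^*M_j$ up to components disjoint from $E_a$. By parts (3) and (2) of Lemma \ref{lem:w}, together with \eqref{eq:kill},
\[R_N(\phi^*\sigma)=\sum_{a,j}c_{aj}[E_a]\,w(\phi^*M_j)=\sum_j[\phi^*D_j]\,w(\phi^*M_j).\]
Lemma \ref{lem:w}(1), applied to $\phi^*M_j=\sum_lm_{jl}\phi^*D_l$, gives
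\[w(\phi^*M_j)=\sum_lm_{jl}\,w(\phi^*D_l)+\phi^*w(M_j).\]
Substituting this and using antisymmetry, we obtain
\[R_N(\phi^*\sigma)=\phi^*R_N(\sigma)-\sum_l[\phi^*M_l]\,w(\phi^*D_l).\]
By \eqref{eq:kill}, $[\phi^*M_l]$ annihilates every component of $\phi^*D_l$. So each term of the last sum vanishes, by Lemma \ref{lem:w}(3) with $M'=0$.
\end{proof}

\subsection{The cycle of a Brauer class}
\begin{proof}[Proof of Theorem \ref{thm:Br}]
Let $\alpha\in\Br(X)$. By Theorem \ref{thm:MS}, its restriction to $\C(X)$ is $h_N(\sigma)$ for some $N$ and some $\sigma=\sum_i\{f_i,g_i\}$. Choose a pair $(Y,D)$ and a proper birational morphism $\pi:Y\to X$ such that the $f_i,g_i$ are units on $Y\setminus D$. Since $h_N(\sigma)$ extends to $\pi^*\alpha\in\Br(Y)$, we have $\sigma\in\Sigma_N(Y,D)$ by \eqref{eq:unram}. Define
\[\rho_k(\alpha)=\pi_*R_N(\sigma).\]

For fixed $(N,\sigma)$, any two choices of $(Y,D)$ are dominated by a third, through proper birational morphisms $\phi$ as in Lemma \ref{lem:pullback}. That lemma and the equality $\phi_*\phi^*=\mathrm{id}$ show that $\rho_k(\alpha)$ does not depend on $(Y,D)$.

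Let $(N',\sigma')$ be another choice. Replacing $(N,\sigma)$ by $(dN,d\sigma)$ is allowed by \eqref{eq:scale} and does not change the cycle, so we may assume $N'=N$. By Theorem \ref{thm:MS}, $\sigma'-\sigma$ is a sum of elements $N\{f,g\}$. Choose $(Y,D)$ so that all the functions involved are units on $Y\setminus D$. Then $R_N(\sigma')=R_N(\sigma)$ by parts (1) and (2) of Lemma \ref{lem:R}. Hence $\rho_k$ is well defined.

Any two Brauer classes can be treated with the same $N$ and $(Y,D)$. So Lemma \ref{lem:R}(1) shows that $\rho_k$ is a homomorphism killed by $p$. Property (3) follows from Lemma \ref{lem:R}(3), applied to $\pi^*A$ and $\pi^*B$, and from $\pi_*\pi^*=\mathrm{id}$.

Finally, let $X'\to X$ be a smooth morphism of varieties. Then $Y\times_XX'$, with the preimage of $D$, is a pair which is proper and birational over $X'$. It may be used to compute $\rho_k$ of the pull-back of $\alpha$. Property (2) now follows from Lemma \ref{lem:pullback} and flat base change.
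\end{proof}

\section{The classes $\rho_{p,k}$ on an elementary abelian subgroup}\label{sec:subgroup}
In this section we prove Theorem \ref{thm:main}. We use the notation of Section \ref{ssec:BG}, with $d>p^{k+1}$. A homomorphism $\varphi:H\to PGL_n$ makes $H$ act on the matrix algebra $\Mat_n$ by conjugation, and so defines an Azumaya algebra
\[\cA_\varphi=(U_H\times\Mat_n)/H\]
over $X_H$.

\begin{definition}
We set $\rho_{p,k}=\rho_k(\cA_{\mathrm{id}})\in\CH^{p^{k+1}+1}(BPGL_n)$ and $y_{p,k}=\cl(\rho_{p,k})$.
\end{definition}
In \eqref{eq:span} we have $t^*\cA_{\mathrm{id}}\cong s^*\cA_\varphi$. Theorem \ref{thm:Br}(2) therefore gives
\begin{equation}\label{eq:natural}
B\varphi^*(\rho_{p,k})=\rho_k(\cA_\varphi).
\end{equation}
The case $\varphi=\mathrm{id}$ shows that $\rho_{p,k}$ is independent of the choice of $U_{PGL_n}$.

Let $e_j$, $j\in\Z/p$, be the standard basis of $\C^p$, and define $Se_j=\zeta_p^je_j$ and $Te_j=e_{j+1}$. Then
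\begin{equation}\label{eq:ST}
S^p=T^p=1,\qquad ST=\zeta_pTS,
\end{equation}
and the images of $S$ and $T$ generate a subgroup $V_1\cong(\Z/p)^2$ of $PGL_p$. Let $V=V_1^r$, and let $\theta_i:V\to PGL_p$ be the $i$th projection. Writing $\C^n=(\C^p)^{\otimes r}\otimes\C^{n/p^r}$, we obtain
\[\theta=\theta_1\otimes\dots\otimes\theta_r\otimes1:V\to PGL_n.\]
Under conjugation through $\theta_i$, the lines $\C S$ and $\C T$ in $\Mat_p$ are one-dimensional representations of $V$. By \eqref{eq:ST}, the $2r$ characters so obtained form a basis of the character group of $V$. Hence their mod $p$ first Chern classes $\xi_i$ and $\eta_i$ generate a polynomial subalgebra
\[\F_p[\xi_1,\eta_1,\dots,\xi_r,\eta_r]\subset H^*(BV;\F_p).\]
For $j\geq0$ put
\[s_j=\sum_{i=1}^r\bigl(\xi_i^{p^j}\eta_i-\xi_i\eta_i^{p^j}\bigr).\]

\begin{proposition}\label{pro:restriction}
The mod $p$ reduction of $B\theta^*(y_{p,k})$ is $s_{k+1}$.
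\end{proposition}
\begin{proof}
The lines $\C S$ and $\C T$ define line subbundles of $\cA_{\theta_i}$. Choose nonzero rational sections $u$ and $v$ of these line bundles, with divisors $A_i$ and $B_i$. The mod $p$ cycle classes of $A_i$ and $B_i$ are $\xi_i$ and $\eta_i$. By \eqref{eq:ST}, $f=u^p$ and $g=v^p$ are rational functions on $X_V$ with divisors $pA_i$ and $pB_i$, and $uv=\zeta_pvu$. So the simple algebra $(f,g)_p$ maps to the generic fiber of $\cA_{\theta_i}$. The map is an isomorphism, as both algebras have dimension $p^2$.

Since $\cA_\theta=\cA_{\theta_1}\otimes\dots\otimes\cA_{\theta_r}\otimes\Mat_{n/p^r}$, equation \eqref{eq:natural} and Theorem \ref{thm:Br} give
\[B\theta^*(\rho_{p,k})=\sum_{i=1}^r\bigl([A_i]^{p^{k+1}}[B_i]-[A_i][B_i]^{p^{k+1}}\bigr).\]
Now take cycle classes.
\end{proof}

The next lemma is known \cite[Lemma 8.3.1]{Benson}. We include a proof.

\begin{lemma}\label{lem:indep}
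The polynomials $s_1,\dots,s_{2r}$ are algebraically independent over $\F_p$.
\end{lemma}
\begin{proof}
It suffices to show that $K=\F_p(\xi_1,\eta_1,\dots,\xi_r,\eta_r)$ is algebraic over its subfield $L=\F_p(s_1,\dots,s_{2r})$. Consider the vectors
\[x_j=(\xi_1^{p^j},\eta_1^{p^j},\dots,\xi_r^{p^j},\eta_r^{p^j})\in K^{2r},\qquad 0\leq j\leq 2r.\]
The first $2r$ of them form a basis, because the monomials in the expansion of their determinant are pairwise distinct. The standard symplectic form satisfies $\langle x_i,x_j\rangle=s_{i-j}^{p^j}$ for $i\geq j$, so every $\langle x_i,x_j\rangle$ lies in $L$. The $2r$ linear equations
\[\sum_{j=0}^{2r}\langle x_i,x_j\rangle c_j=0,\qquad 0\leq i<2r,\]
therefore have a nonzero solution $(c_0,\dots,c_{2r})$ over $L$. The vector $\sum_jc_jx_j$ is orthogonal to a basis, so it is zero. This says that every $\xi_i$ and $\eta_i$ is a root of the nonzero polynomial $\sum_jc_jt^{p^j}\in L[t]$.
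\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The classes $\rho_{p,k}$ and $y_{p,k}$ are killed by $p$, by Theorem \ref{thm:Br}(1). They are nonzero for every $k\geq0$, by Proposition \ref{pro:restriction}, since $s_{k+1}\neq0$.

The algebra $\cA_\Delta=\cA_{\mathrm{id}}\otimes\Mat_{n/m}$ over $X_{PGL_m}$ has the same Brauer class as $\cA_{\mathrm{id}}$. So (1) follows from \eqref{eq:natural} and the naturality of $\cl$.

For (2), grade the source by giving $Y_k$ the degree of $y_{p,k}$. It is $\Z$ in degree $0$, and it agrees with $\F_p[Y_0,\dots,Y_{2r-1}]$ in positive degrees. The homomorphism to $H^*(BPU_n)$ is clearly injective in degree $0$. In positive degrees, its composite with the map to $H^*(BV;\F_p)$ is injective, by Proposition \ref{pro:restriction} and Lemma \ref{lem:indep}. So the second homomorphism in (2) is injective. It factors through the first, which is therefore injective too.
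\end{proof}

\appendix

\section{A comparison with the classes coming from $K(\Z,3)$}
Let $p$ be odd, $q=p^{k+1}$ and $K=K(\Z,3)$. Consider the fiber sequence
\[BU_n\to BPU_n\xrightarrow{\chi}K.\]
Let $x\in H^3(K)$ be the fundamental class. A bar denotes reduction mod $p$, and $\delta$ and $\beta$ are the integral and mod $p$ Bockstein homomorphisms. Put $z_j=\oP^{p^j}\cdots\oP^p\oP^1(\bar x)$. By Cartan's computation \cite{Cartan},
\begin{equation}\label{eq:Cartan}
H^*(K;\F_p)=\Lambda[\bar x,z_0,z_1,\dots]\otimes\F_p[\beta z_0,\beta z_1,\dots],
\end{equation}
and these generators are primitive. The cohomology classes considered in \cite{Gu} are the $\chi^*(\delta z_k)$.

\begin{proposition}
We have $y_{p,k}=\pm\chi^*(\delta z_k)$, with a sign independent of $n$.
\end{proposition}
\begin{proof}
The diagonal map $U_n\to U_{dn}$ induces a map of fiber sequences over $K$. It raises the total Chern class to the $d$th power. If $p^e\mid d$, it is therefore zero on $H^i(BU_{dn};\F_p)$ for $0<i<2p^e$. Take the direct limit of the mod $p$ homology Serre spectral sequences, with $n$ ordered by divisibility, and dualize. We get
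\begin{equation}\label{eq:limit}
H^*(K;\F_p)\cong\varprojlim_nH^*(BPU_n;\F_p)
\end{equation}
in each degree. The sets $\delta^{-1}(y_{p,k})\subset H^{2q+1}(BPU_n;\F_p)$ are finite and nonempty, and by Theorem \ref{thm:main}(1) they form an inverse system. Its limit is nonempty. Hence there is a class $y\in H^{2q+2}(K)$ with $py=0$ and $\chi^*(y)=y_{p,k}$ for all $n$.

The tensor product $PGL_n\times PGL_n\to PGL_{n^2}$ pulls $y_{p,k}$ back to $y_{p,k}\times1+1\times y_{p,k}$, by \eqref{eq:natural} and the additivity of $\rho_k$. On classifying spaces it covers the addition of $K$. By \eqref{eq:limit} and the K\"unneth formula, $\bar y$ is primitive. The primitives of even degree in \eqref{eq:Cartan} are spanned by the $(\beta z_j)^{p^i}$, of which only $\beta z_k$ has degree $2q+2$. So $\bar y=\lambda\beta z_k$ for some $\lambda\in\F_p$.

The homology of \eqref{eq:Cartan} with respect to $\beta$ is $\Lambda[\bar x]$, so $H^*(K)$ has no element of order $p^2$. Reduction mod $p$ is thus injective on $p$-torsion, and $y=\lambda\delta z_k$.

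To find $\lambda$, take $n=p$ and restrict to $V_1$. Choose $a,b\in H^1(BV_1;\F_p)$ with $\beta a=\xi_1$ and $\beta b=\eta_1$. The identity
\[(S^iT^j)(S^{i'}T^{j'})=\zeta_p^{-ji'}S^{i+i'}T^{j+j'}\]
shows that $\chi^*(x)$ restricts to $\pm\delta(ab)$, whose reduction is $\pm(\xi_1b-a\eta_1)$. By the Cartan formula, $\chi^*(z_k)$ restricts to $\pm(\xi_1^qb-a\eta_1^q)$, and so $\chi^*(\beta z_k)$ restricts to $\pm s_{k+1}$. Proposition \ref{pro:restriction} now gives $\lambda=\pm1$.
\end{proof}

\end{document}
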